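\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ch}{\mathfrak a^+}
\newcommand{\one}{\mathbf 1}
\newcommand{\lmink}{\mathop{\underline{\mathcal M}}\nolimits}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Waist of balls in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 53C35, 49Q20}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, Gromov's waist of large balls in complex hyperbolic spaces and in all products of real and complex hyperbolic spaces, for fibers of every dimension. We do the same in codimension one for all symmetric spaces of non-compact type, and in a range of higher codimensions for non-compact Grassmannians of any rank.
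\end{abstract}

\maketitle

\section{Introduction}

By the waist theorem of Gromov and Memarian~\cite{grom2003,mem2011}, every continuous map from the unit sphere $\mathbb S^n$ to $\R^{n-k}$, $0<k<n$, has a fiber whose $t$-neighborhood is, for every $t>0$, at least as large in volume as the $t$-neighborhood of an equator $\mathbb S^k$. As $t\to 0$ this becomes a bound on the \emph{lower Minkowski content} of the fiber. For a compact subset $F$ of an $n$-dimensional Riemannian manifold this content is
\[
\lmink_k F=\liminf_{t\to+0}\frac{\vol\nu_t(F)}{v_{n-k}t^{n-k}},
\]
where $\nu_t$ is the $t$-neighborhood and $v_m$ is the volume of the unit ball in $\R^m$. The \emph{$k$-waist} of a compact subset $B$ of the manifold is
\[
w_k(B)=\inf_f\ \sup_{y}\ \lmink_k f^{-1}(y),
\]
the infimum being taken over all continuous maps $f:B\to\R^{n-k}$.

Klartag~\cite{klartag2017} found the waist of the cube, and Akopyan and Karasev~\cite{ak2017} that of the Euclidean ball. Projective spaces and tori were considered in~\cite{ahk2019}. Gromov~\cite[2.6]{gromov2014} asked for the waist of balls in symmetric spaces. In~\cite{ak2020} Akopyan and Karasev answered this for the sphere and the real hyperbolic space, where totally geodesic sections through the center are optimal.

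For other symmetric spaces the paper~\cite{ak2020} gives a comparison with constant curvature, stated there for the upper Minkowski content. For a ball $B(R)$ of radius $R$ in a space of non-compact type and rank $r$, the resulting lower bound has order $e^{(k-1)R}$ if $r=1$ and the curvature is at most $-1$. If $r>1$ it is only $v_kR^k$. The latter is tight for $k\le r$, since the space is foliated by $k$-flats, so the real question concerns $k>r$. Waists of closed locally symmetric spaces were studied by Fraczyk and Lowe~\cite{fl2024} using minimal submanifolds, and in codimension two by Bader and Sauer~\cite{bs2024} using property~(T).

Our first theorem answers Gromov's question, up to a constant factor, for every symmetric space of non-positive curvature whose isometry group has no non-compact simple factor with property (T). These spaces are the products of lines and of real and complex hyperbolic spaces. Let $Y$ be one such factor, rescaled to have largest curvature $-a^2$; in the complex case we assume $Y=\CC H^n$ with $n\ge 2$. For $1\le m\le\dim_\R Y$ put
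\[
g_Y(m)=\begin{cases} am, & \text{if } Y=\CC H^n \text{ and } m>n,\\ a(m-1), & \text{otherwise.}\end{cases}
\]
For the line this means $g_\R(1)=0$. We write $A\asymp A'$ if $A/A'$ stays between two positive constants for all large $R$.

\begin{theorem}
\label{theorem:products}
\emph{(The complex hyperbolic case)}
Let $B(R)\subset\CC H^n$ be a ball, the curvature being between $-4$ and $-1$. Then
\[
w_k(B(R))\asymp e^{(k-1)R}\quad\text{for }1<k\le n,\qquad w_k(B(R))\asymp e^{kR}\quad\text{for }n<k<2n.
\]

\emph{(The case of products)}
Let $B(R)$ be a ball in a product $X=X_1\times\dots\times X_r$ of lines and real and complex hyperbolic spaces, and let $r<k<\dim X$. Then
\[
w_k(B(R))\asymp R^{\frac{r-1}2}e^{\gamma R},\qquad\text{where}\quad \gamma=\min_{\substack{k_1+\dots+k_r=k\\ 1\le k_i\le\dim X_i}}\sqrt{g_{X_1}(k_1)^2+\dots+g_{X_r}(k_r)^2}.
\]
\end{theorem}

For example, in the product of $r$ hyperbolic planes of curvature $-1$ we get $\gamma=\sqrt{k-r}$.

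The lower bounds come from Gromov's point selection theorem~\cite{grom2010}, applied to random simplices that are spread thinly over the outer part of the ball. Random fillings of this kind were used for spherical buildings in~\cite{grom2010,lmm2016}. In $\CC H^n$ we take the simplices to be horizontal, as Gromov~\cite{grom1996} did when estimating the dimension of subsets of contact manifolds. In higher rank one also has to choose a direction in the Weyl chamber. In the product of hyperbolic planes a fixed direction gives at best the exponent $(k-r)/\sqrt r$. The main new step is to cut each simplex into cells and to send each cell in its own direction.

\subsection{Results on other symmetric spaces}

In codimension one the method works for all spaces of non-compact type. Denote by $2\rho$ the sum of the positive restricted roots with multiplicities, so that $\vol B(R)\asymp R^{\frac{r-1}2}e^{|2\rho|R}$.

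\begin{theorem}
\label{theorem:codim-one}
Let $B(R)$ be a ball in an $n$-dimensional symmetric space of non-compact type and rank $r$, with $n>2$. Then
\[
w_{n-1}(B(R))\asymp R^{\frac{r-1}2}e^{\gamma R},\qquad\text{where}\quad\gamma=\min\{|2\rho-\alpha| : \alpha\text{ is a simple root}\}.
\]
\end{theorem}

For $SL_m(\R)/SO(m)$ with roots of length $\sqrt2$ this gives $\gamma^2=(m^3-m)/3-2$.

We can also treat irreducible spaces of any rank in higher codimension. Let $X_{r,n}$ be the Grassmannian of negative $r$-planes in $\F^{n,r}$, where $\F$ stands for the reals, the complex numbers, or the quaternions. This is the symmetric space of $SO(n,r)$, $SU(n,r)$, or $Sp(n,r)$.

\begin{theorem}
\label{theorem:grassmann}
For every $r$ there is $C_r$ with the following property. Let $\ell\ge1$, $n\ge C_r\ell^2$, and $k=\dim X_{r,n-\ell}$. Then for a ball $B(R)\subset X_{r,n}$ the waist $w_k(B(R))$ is, up to a constant factor, the volume of the ball of radius $R$ in the totally geodesic subspace $X_{r,n-\ell}$.
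\end{theorem}

These three theorems remain true, with the same proofs, if the fibers are measured by the Hausdorff measure. Their lower bounds pass to any locally symmetric space containing an embedded ball of radius $R$. We add one exact value in the compact case.

\begin{theorem}
\label{theorem:cpn}
Let $B(R)\subset\CC P^n$ be a ball of radius $R<\pi/2$, the curvature being between $1$ and $4$. For $0<m<n$ the waist $w_{2m}(B(R))$ equals $v_{2m}\sin^{2m}R$, the volume of the ball of radius $R$ in $\CC P^m$.
\end{theorem}

This does not settle Gromov's question completely. We do not find the constant factors in the non-compact case, and for spaces with property (T) most intermediate dimensions remain open; see Section~\ref{section:final}.

\subsection{Outline of the paper}

Section~\ref{section:notation} fixes the notation and describes a subdivision of simplices that is used repeatedly. In Section~\ref{section:random} we reduce lower bounds for the waist to constructions of random simplices. Theorems~\ref{theorem:products}, \ref{theorem:codim-one}, and~\ref{theorem:grassmann} are proved in Sections~\ref{section:products}, \ref{section:codim-one}, and~\ref{section:grassmann}. The last section contains the proof of Theorem~\ref{theorem:cpn} and some open questions.

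\section{Some observations and notation}
\label{section:notation}

Until Section~\ref{section:final}, $X$ is a simply connected symmetric space of non-positive curvature, $B(R)$ is the closed ball around a point $o\in X$, and $q=\dim X-k$ is the codimension of the fibers. We assume $R$ to be large. The letters $C$ and $c$ denote positive constants that depend only on $X$ and may change from line to line. A ball of bounded radius is covered by a bounded number of unit balls, so estimates stated for unit balls will be freely applied to such balls.

For a compact set $F\subset X$ let $\HC_k F$ be the infimum of $\sum s_i^k$ over finite coverings of $F$ by open balls $B(x_i,s_i)$ with $s_i\le1$. A maximal $2t$-separated subset of $F$ has at most $Ct^{-\dim X}\vol\nu_t(F)$ points, and therefore
\[
\HC_kF\le C\lmink_kF.
\]
The Hausdorff measure bounds $\HC_k$ in the same way. All our lower bounds will be proved for $\HC_k$.

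In the upper bounds the fibers will be compact subsets of smooth $k$-manifolds, or compact subanalytic sets of dimension at most $k$. For such sets the Minkowski content is the usual $k$-volume~\cite[3.2.39]{federer1969}. We will also need the elementary estimate
\begin{equation}
\label{equation:laplace}
\int_{H\in\R^r,\ |H|\le R}e^{\langle\lambda,H\rangle}\,dH\asymp R^{\frac{r-1}2}e^{|\lambda|R}\qquad(\lambda\ne0).
\end{equation}

\subsection{Polar coordinates}

Let $X=G/K$ be of non-compact type, with closed Weyl chamber $\ch\subset\mathfrak a=\R^r$, and let $M$ be the centralizer of $\mathfrak a$ in $K$; see~\cite{helgason}. We identify $\mathfrak a$ with its dual. Every point has the form $x=\kappa\exp(H)o$ with $\kappa\in K$ and a unique $H=H(x)\in\ch$. The map $x\mapsto H(x)$ is $1$-Lipschitz, and $\dist(o,x)=|H(x)|$.

The tangent space of $K/M$ is the sum of subspaces $\mathfrak k_\beta$ of dimensions $m_\beta$, indexed by the positive roots. Over the interior of the chamber the metric of $X$ is obtained from a fixed product metric on $K/M\times\ch$ by stretching $\mathfrak k_\beta$ by the factor $\sinh\beta(H)$. So the volume has density $J(H)=\prod_\beta\sinh^{m_\beta}\beta(H)$.

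\begin{lemma}
\label{lemma:orbit}
A random point $x$ with $K$-invariant distribution and a prescribed value $H(x)=H$ falls in any given unit ball with probability at most $Ce^{-2\rho(H)}$.
\end{lemma}

\begin{proof}
The $1$-neighborhood of the orbit $K\exp(H)o$ is the set $\{x:|H(x)-H|<1\}$, whose volume is at least $ce^{2\rho(H)}$. For every point $x'$ of this neighborhood and a random $\kappa\in K$, the point $\kappa x'$ falls in the doubled ball with at least the probability in question. Integrating over $x'$ bounds this probability, multiplied by the volume of the neighborhood, by the volume of the doubled ball.
\end{proof}

\subsection{Splitting of simplices}
\label{section:splitting}

Consider a simplicial complex with ordered vertices and a point $t$ in it. Lay the barycentric coordinates of $t$ one after another along $[0,1]$, cut this segment into $m$ equal parts, and stretch each part $m$ times. This gives points $t^{(1)},\dots,t^{(m)}$ of the simplex containing $t$, whose average is $t$. The piecewise linear map
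\[
S_m(t)=(t^{(1)},\dots,t^{(m)})
\]
is the Alexander--Whitney diagonal. It identifies a simplex with the union of those products $\tau_1\times\dots\times\tau_m$ of its faces for which $\max\tau_i\le\min\tau_{i+1}$. Thus it subdivides the complex into convex cells, each a product of $m$ simplices.

We use the case $m=2$ in a different way. Let $P$ be a complex of convex cells, with a vector $H_Q\in\R^r$ assigned to every cell $Q$. Order the vertices of the barycentric subdivision of $P$ by the dimension of the corresponding cells, and write $S_2(z)=(z',z'')$ for $z\in P$. Put $\pi(z)=z'$. Let $\eta(z)$ be the value at $z''$ of the simplexwise linear function that equals $H_Q$ at the barycenter of each $Q$. The maps $\pi:P\to P$ and $\eta:P\to\R^r$ are continuous, and they have the following property:

\begin{itemize}
\item[$(*)$] If $Q$ and $Q''$ are the smallest cells containing $\pi(z)$ and $z$ respectively, then $Q\subseteq Q''$, and $\eta(z)$ is a convex combination of the vectors $H_{Q'}$ with $Q\subseteq Q'\subseteq Q''$.
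\end{itemize}
In particular, $\eta(z)=H_Q$ whenever $\pi(z)$ is interior to a cell $Q$ of top dimension.

\section{Waists and random simplices}
\label{section:random}

Let $\Sigma_\nu$ be the $q$-skeleton of the simplex with $\nu$ ordered vertices. We rely on the following result of Gromov~\cite{grom2010}; a short proof is given in~\cite{kar2012}.

\begin{theorem}[Gromov]
\label{theorem:selection}
There is $c_q>0$ such that, for every $\nu>q$ and every continuous map $\Sigma_\nu\to\R^q$, some point belongs to the images of at least $c_q\binom{\nu}{q+1}$ of the $q$-faces.
\end{theorem}

Call a random continuous map defined on $\Sigma_\nu$ \emph{local} if its restrictions to any two disjoint $q$-faces are independent.

\begin{lemma}
\label{lemma:crofton}
Suppose that for every $\nu$ there is a local random map $\Phi:\Sigma_\nu\to B(R-3)$ such that the image of each $q$-face meets any given unit ball with probability at most $\epsilon$. Then every continuous map $f:B(R)\to\R^q$ has a fiber with $\HC_k\ge c/\epsilon$.
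\end{lemma}

\begin{proof}
The hypothesis says nothing about small balls, so we first perturb $\Phi$. Take a maximal $1$-separated set $A\subset X$. Let $L$ be the nerve of the covering by the balls $B(a,2)$, $a\in A$, and let $\iota:X\to L$ be given by a partition of unity subordinate to this covering. For every $a\in A$ and every vertex $v$ of $\Sigma_\nu$ pick a uniformly distributed point $p_{a,v}\in B(a,1)$, independently of each other and of $\Phi$. Define $\Psi:L\times\Sigma_\nu\to X$ by sending the pair of points with barycentric coordinates $(u_a)$ and $(t_v)$ to the center of mass of the points $p_{a,v}$ with weights $u_at_v$.

Recall that the center of mass $b$ of points $p_j$ with weights $m_j$ is the unique solution of $\sum m_j\exp_b^{-1}p_j=0$. It depends smoothly on the data and lies in every ball containing the points.

We claim that for a cell $\tau\times\sigma'$ of dimension at most $q$ and for $s\le1$,
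\begin{equation}
\label{equation:small-ball}
\Pr\bigl(\Psi(\tau\times\sigma')\text{ meets }B(x,s)\bigr)\le Cs^k .
\end{equation}
Indeed, at each point of the cell one of the weights, say $m_1$, is at least $(q+1)^{-2}$. With the other points fixed,
\[
p_1=\exp_b\Bigl(-\sum_{j>1}\frac{m_j}{m_1}\exp_b^{-1}p_j\Bigr)
\]
is a $C$-Lipschitz function of $b$. Hence $b$ falls in a given ball of radius $Cs$ with probability at most $Cs^{\dim X}$. Since $\Psi$ is $C$-Lipschitz on the cell, it is enough to test $Cs^{-q}$ points of the cell, and \eqref{equation:small-ball} follows.

For a $q$-face $\sigma$ of $\Sigma_\nu$ let $T_\sigma$ be the union of the sets $\Psi(\tau\times\sigma')$, where $\sigma'\subseteq\sigma$, $\dim\tau+\dim\sigma'\le q$, and all vertices of $\tau$ are within distance $2$ of $\Phi(\sigma)$. The sets $T_\sigma$ lie in $B(R)$ and are independent for disjoint faces. Only boundedly many simplices $\tau$ can contribute to $T_\sigma\cap B(x,s)$, and each of them is used with probability at most $C\epsilon$. So
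\begin{equation}
\label{equation:small-ball2}
\Pr\bigl(T_\sigma\text{ meets }B(x,s)\bigr)\le C\epsilon s^k\qquad(s\le1).
\end{equation}
By cellular approximation, the map $z\mapsto(\iota\Phi(z),z)$ can be deformed into the $q$-skeleton of $L\times\Sigma_\nu$ so that each point stays in the smallest closed cell containing it. Composing with $\Psi$, we get for every outcome a continuous map $\Phi':\Sigma_\nu\to B(R)$ with $\Phi'(\sigma)\subseteq T_\sigma$ for all $q$-faces $\sigma$.

Now suppose that all fibers of $f$ have $\HC_k<W$. A finite union of open balls covering a fiber also covers all nearby fibers. By compactness there are sets $G_1,\dots,G_m$, each a finite union of balls with $s_i\le 1$ and $\sum s_i^k<W$, such that every fiber lies in one of them.

The proportion of $q$-faces $\sigma$ for which $T_\sigma$ meets $G_j$ has expectation at most $C\epsilon W$ by~\eqref{equation:small-ball2}. Its variance is $O(1/\nu)$, since all but a proportion $O(1/\nu)$ of the pairs of faces are disjoint. So for large $\nu$ there is an outcome for which all $m$ proportions are at most $2C\epsilon W$. Theorem~\ref{theorem:selection}, applied to $f\circ\Phi'$, gives $c_q\le2C\epsilon W$.
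\end{proof}

We will construct $\Phi$ from a random map to the boundary at infinity by choosing a vector-valued height for each point. Let $\ch\subset\R^r$ be a closed convex cone with non-empty interior. Consider a continuous map $\Theta:Z\times\ch\to X$ satisfying, for all $z,z'\in Z$ and $H,H'\in\ch$,
\begin{equation}
\label{equation:chart}
\begin{gathered}
\dist(o,\Theta(z,H))\le|H|+C_0,\\
\dist(\Theta(z,H),\Theta(z,H'))\le|H-H'|\le\dist(\Theta(z,H),\Theta(z',H')).
\end{gathered}
\end{equation}
Polar coordinates, with $Z=K/M$, are one example.

Let $\xi$ be uniformly distributed in a fixed closed ball lying in the interior of $\ch$. For a non-zero $\lambda\in\ch$, the \emph{random height in the direction $\lambda$} is the vector $H$ of length $R-C_0-3$ that points along $\lambda/|\lambda|+\xi/\sqrt R$. It has three properties:
\begin{itemize}
\item[(a)] $\langle\lambda,H\rangle\ge|\lambda|R-C$, because the angle between $\lambda$ and $H$ is $O(R^{-1/2})$.
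\item[(b)] $\langle\mu,H\rangle\ge c\sqrt R$ for any fixed $\mu\ne0$ that is non-negative on $\ch$.
\item[(c)] $H$ falls in a given ball of radius $2$ with probability at most $CR^{-\frac{r-1}2}$, because this confines $\xi$ to the $CR^{-1/2}$-neighborhood of a line.
\end{itemize}

\begin{lemma}
\label{lemma:heights}
Let $\Theta$ satisfy~\eqref{equation:chart} and let $\gamma>0$. Suppose that, for every $\nu$, the complex $\Sigma_\nu$ is subdivided into convex cells, with a bounded number of cells in each face. Suppose that each cell $Q$ carries a vector $\lambda_Q$ from a fixed finite subset of $\ch$, and that $\phi:\Sigma_\nu\to Z$ is a local random map, with the following properties:
\begin{enumerate}
\item For every $H\in\ch$, the set $\Theta(\phi(Q),H)$ meets any given unit ball with probability at most $Ce^{-\langle\lambda_Q,H\rangle}$.
\item If $Q\subseteq Q'$, then $\lambda_Q-\lambda_{Q'}$ is non-negative on $\ch$.
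\item $|\lambda_Q|\ge\gamma$, and the inequality is strict if $\dim Q<q$.
\end{enumerate}
Then every continuous map $B(R)\to\R^q$ has a fiber with $\HC_k\ge cR^{\frac{r-1}2}e^{\gamma R}$.
\end{lemma}

\begin{proof}
For every cell let $H_Q$ be a random height in the direction $\lambda_Q$, these being independent of each other and of $\phi$. With $\pi$ and $\eta$ from Section~\ref{section:splitting}, put
\[
\Phi(z)=\Theta\bigl(\phi(\pi(z)),\eta(z)\bigr).
\]
This is a local random map to $B(R-3)$. By $(*)$, the image of a $q$-face $\sigma$ is covered by the sets $\Theta(\phi(Q)\times D_Q)$, $Q\subseteq\sigma$, where $D_Q$ is the convex hull of the vectors $H_{Q'}$ with $Q\subseteq Q'\subseteq\sigma$. Fix a unit ball in $X$. By~\eqref{equation:chart}, the heights $H$ at which $\Theta(Z,H)$ meets this ball form a set $D$ of diameter at most $2$.

If $\dim Q=q$, then $D_Q=\{H_Q\}$. By (c), (a), and (1), the corresponding set meets the ball with probability at most $CR^{-\frac{r-1}2}e^{-\gamma R}$.

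Let $\dim Q<q$. We claim that for all $Q'\supseteq Q$,
\begin{equation}
\label{equation:slack}
\langle\lambda_Q,H_{Q'}\rangle=\langle\lambda_{Q'},H_{Q'}\rangle+\langle\lambda_Q-\lambda_{Q'},H_{Q'}\rangle\ge\gamma R+c\sqrt R .
\end{equation}
If $|\lambda_{Q'}|>\gamma$, this follows from (a) and (2). If $|\lambda_{Q'}|=\gamma$, then $\lambda_Q\neq\lambda_{Q'}$ by (3), and we use (b) as well. By linearity, the same lower bound holds for $\langle\lambda_Q,H\rangle$ with any $H\in D_Q$.

Condition on the heights and pick $H\in D\cap D_Q$; if there is none, the ball is missed. If $\Theta(\phi(Q)\times D_Q)$ meets the ball, then $\Theta(\phi(Q),H)$ meets the concentric ball of radius $3$. By (1) and~\eqref{equation:slack} this has probability at most $Ce^{-\gamma R-c\sqrt R}$.

Thus Lemma~\ref{lemma:crofton} applies with $\epsilon=CR^{-\frac{r-1}2}e^{-\gamma R}$.
\end{proof}

\section{Proof of the theorem for products of hyperbolic spaces}
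\label{section:products}

\subsection{A single factor}

Let $Y$ be a line or a real or complex hyperbolic space, and write $g=g_Y$. We take $a=1$, since rescaling the metric multiplies the exponents in the next two lemmas by $a$.

In horospherical coordinates $Y=\R\times N$, with base point $(0,1_N)$. In the real case $N$ is a vector space, trivial for the line, and the metric is $dt^2+e^{2t}|dx|^2$. For $Y=\CC H^n$, the group $N=\CC^{n-1}\times\R$ is the Heisenberg group and the metric is
\[
dt^2+e^{2t}|dx|^2+e^{4t}\bigl(dz-\operatorname{Im}\langle x,dx\rangle\bigr)^2 .
\]
Left translations of $N$ are isometries of $Y$, and they are affine in these coordinates. Lebesgue measure on $N$ is bi-invariant. Let $d_c$ be the Carnot--Carath\'eodory metric on the Heisenberg group; its balls of radius $s$ have measure proportional to $s^{2n}$. The dilations of $N$ extend to isometries of $Y$ that shift $t$. Hence the intersection of a unit ball of $Y$ with $\{h\}\times N$ has $d_c$-diameter at most $Ce^{-h}$.

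\begin{lemma}
\label{lemma:factor-upper}
For $1\le m\le\dim Y$ there is a submersion $Y\to\R^{\dim Y-m}$ each of whose fibers meets the shell $\{h\le\dist(o,\cdot)\le h+1\}$ in a set of $m$-volume at most $Ce^{g(m)h}$, for all $h\ge0$.
\end{lemma}

\begin{proof}
We use the projection $Y\to N/A$, where $A$ is a connected subgroup of dimension $m-1$.

In the real case $A$ is arbitrary. In the complex case with $m\le n$ we take $A\subseteq\R^{n-1}\subset\CC^{n-1}$. The fibers are then totally geodesic real hyperbolic $m$-spaces of curvature $-1$. By the nearest point projection, a fiber meets a ball inside an intrinsic ball of the same radius. This proves the estimate for $m>1$. For $m=1$ the fibers are geodesics, and a geodesic meets the shell in a set of bounded length.

In the complex case with $m>n$ we take $A$ containing the center. A fiber is given by restricting $x$ to an affine subspace of real dimension $m-2$, and its volume element is $e^{mt}\,dt\,dx\,dz$. Consider a unit speed path of length at most $h$ from the base point to $(t,x,z)$. At time $s$ its first coordinate is at least $\max(-s,\,t-h+s)$. Integrating the resulting bounds on $dx$ and $dz$ shows that $|x|^2+|z|\le Ce^{h-t}$. So the volume of the fiber in the ball of radius $h$ is at most
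\[
C\int_{-h}^he^{mt}e^{m(h-t)/2}\,dt\le Ce^{mh}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lemma:factor-lower}
There is a bounded set $Z\subset N$, and for every $\nu$ a local random map $\phi:\Sigma_\nu\to Z$, with the following property. For a face $\tau$ of dimension $p$ and $h\ge0$, the set $\{h\}\times\phi(\tau)$ meets any given unit ball of $Y$ with probability at most $Ce^{-g(m)h}$, where $m=\max(\dim Y-p,1)$.
\end{lemma}

\begin{proof}
Send the vertices to independent uniformly distributed points of the unit ball of $N$. In the real case extend affinely.

In the complex case we use the theorem of Wenger and Young~\cite{wy2010}: every $\Lambda$-Lipschitz map from a subset of $\R^{n-1}$ to $(N,d_c)$ extends to a $C\Lambda$-Lipschitz map on $\R^{n-1}$. By induction on $p\le n-1$, this lets us fill the $p$-faces by maps that are $C$-Lipschitz for $d_c$.

The filling can be made measurable and equivariant under left translations. To do so, translate the first vertex of the face to the identity, extend, and translate back. The extension can be chosen as a Borel function of the boundary map, because a continuous surjection of compact metric spaces has a Borel section. Faces of dimension $p\ge n$ are filled by affine cones, the barycenter going to the image of the first vertex. These fillings are also equivariant, and they are $C$-Lipschitz for the Euclidean metric.

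In all cases, if $u_0,\dots,u_p$ are the images of the vertices of $\tau$, then a fixed point of $\tau$ goes to $u_0\cdot F(u_0^{-1}u_1,\dots,u_0^{-1}u_p)$ for some Borel function $F$. The tuple $(u_0,u_0^{-1}u_1,\dots,u_0^{-1}u_p)$ has bounded density and bounded support. By the right invariance of the measure, the image of our point has density at most $C$.

Choose an $e^{-h}$-net of at most $Ce^{ph}$ points in $\tau$. If $\{h\}\times\phi(\tau)$ meets the given unit ball, then one of these points is mapped to a certain ball of radius $Ce^{-h}$ in $N$. In the complex case with $p\le n-1$ this is a $d_c$-ball, so the probability is at most $Ce^{(p-2n)h}$. In the other cases it is a Euclidean ball, so the probability is at most $Ce^{(p-\dim Y+1)h}$. For $p<\dim Y$ these are the required bounds, and for larger $p$ there is nothing to prove.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:products}}

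The complex hyperbolic case is the case $r=1$ of products.

For the upper bound, choose the $k_i$ attaining the minimum, put $\lambda=(g_{X_i}(k_i))_i$, and take the product of the maps from Lemma~\ref{lemma:factor-upper}. Cover $B(R)$ by products of shells. The volume of every fiber in $B(R)$ is then at most $C\sum e^{\langle\lambda,H\rangle}$, the sum being over integer vectors $H$ with $|H|\le R$. It remains to use~\eqref{equation:laplace}.

For the lower bound we apply Lemma~\ref{lemma:heights}. Let $\ch$ be the non-negative orthant. Take independent maps $\phi_i:\Sigma_\nu\to Z_i$ from Lemma~\ref{lemma:factor-lower}, and let $Z=\prod Z_i$. The map $\Theta$ sends $((z_i),(h_i))$ to the point whose $i$th component has horospherical coordinates $(h_i,z_i)$. It satisfies~\eqref{equation:chart}. Subdivide $\Sigma_\nu$ by $S_r$ and put
\[
\phi(t)=\bigl(\phi_1(t^{(1)}),\dots,\phi_r(t^{(r)})\bigr).
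\]
For a cell $Q=\tau_1\times\dots\times\tau_r$ put
\[
m_i=\max(\dim X_i-\dim\tau_i,1),\qquad\lambda_Q=\bigl(g_{X_1}(m_1),\dots,g_{X_r}(m_r)\bigr).
\]

Condition (1) follows from Lemma~\ref{lemma:factor-lower} and the independence of the $\phi_i$. Condition (2) holds because the functions $g_{X_i}$ are increasing. Finally, $\sum m_i\ge\dim X-\dim Q\ge k$, and the last inequality is strict if $\dim Q<q$. Since $k>r$, we can decrease the $m_i$, keeping them positive, until their sum is $k$, and each such step strictly decreases $|\lambda_Q|$. This proves (3), and $k>r$ also gives $\gamma>0$. \qed

\section{Proof of the theorem for codimension one}
\label{section:codim-one}

Here $q=1$. For a simple root $\alpha$ we have $\langle2\rho,\alpha\rangle=(m_\alpha+2m_{2\alpha})|\alpha|^2\ge|\alpha|^2$, and distinct simple roots have non-positive scalar products. Therefore
\[
2\rho-\alpha\in\ch\qquad\text{and}\qquad|2\rho-\alpha|<|2\rho| .
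\]
Moreover, $2\rho=\alpha$ only for the hyperbolic plane, so $\gamma>0$.

\subsection{The lower bound}

We take $G$ and $K$ connected. The simple root spaces generate all positive root spaces. By induction on the height of a root, the subspaces $\mathfrak k_\alpha$ with simple $\alpha$ therefore generate the Lie algebra of $K$ modulo that of $M$. They are also $M$-invariant. By Chow's theorem and the compactness of $K/M$, there is a finite sequence of simple roots $\alpha_1,\dots,\alpha_L$ such that every point of $K/M$ can be written as
\[
\exp(Y_1)\cdots\exp(Y_L)M,\qquad Y_j\in\mathfrak k_{\alpha_j},\quad|Y_j|\le C .
\]
Choose the $Y_j$ as Borel functions of the point. This defines a path of $L$ arcs from the base point to each point of $K/M$.

Assign independent Haar distributed elements $\kappa_v\in K$ to the vertices of the complete graph $\Sigma_\nu$. Subdivide each edge $vv'$, $v<v'$, into $L$ segments. Map it to the translate by $\kappa_v$ of the path leading to $\kappa_v^{-1}\kappa_{v'}M$. We get a local random map $\phi:\Sigma_\nu\to K/M$.

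Since $\kappa_v$ is independent of $\kappa_v^{-1}\kappa_{v'}$, every point of the graph has a uniformly distributed image. At height $H$, the image in $X$ of the $j$th segment is a curve traversed with speed at most $C\sinh\alpha_j(H)$. By Lemma~\ref{lemma:orbit} it meets a given unit ball with probability at most $Ce^{-(2\rho-\alpha_j)(H)}$.

So Lemma~\ref{lemma:heights} applies to polar coordinates, with $\lambda_Q=2\rho-\alpha_j$ on the $j$th segments and $\lambda_Q=2\rho$ on the vertices of the subdivision. This gives the lower bound in Theorem~\ref{theorem:codim-one}.

\subsection{The upper bound}

Let $\alpha$ be the simple root attaining the minimum. Let $\omega\in\ch$ be the vector on which $\alpha$ equals $1$ and the other simple roots vanish. Choose a linear function $\psi$ on $T_oX$ that is not constant on the connected orbit $\mathcal O=\Ad(K)\omega$, and put
\[
f(\kappa\exp(H)o)=\min(\alpha(H),1)\cdot\psi(\Ad(\kappa)\omega).
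\]
When $\alpha(H)>0$ the centralizer of $H$ in $K$ fixes $\omega$, so $f$ is well defined and continuous. In exponential coordinates $f$ is semialgebraic, and its level sets have dimension at most $n-1$. The points with $H(x)$ on a wall form a set of codimension at least two, so we may compute the areas of the level sets in $K/M\times\operatorname{int}\ch$.

Let $\zeta$ be the unit conormal of a level set in the fixed product metric. The area element in $X$ is $J(H)\|\zeta\|$ times the area element of the product metric, where $\|\cdot\|$ is the norm on covectors given by the metric of $X$. The covector $\zeta$ is the sum of a multiple of $d\alpha$ and a covector pulled back from $\mathcal O$, and the first summand is absent where $\alpha(H)>1$. The second summand vanishes on $\mathfrak k_\beta$ unless $\beta(\omega)>0$, in which case $\beta(H)\ge\alpha(H)$. Hence
\[
\|\zeta\|\le\frac1{\sinh\alpha(H)}\quad\text{for }\alpha(H)>1,\qquad\|\zeta\|\le1+\frac1{\sinh\alpha(H)}\quad\text{for }\alpha(H)<1 .
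\]
Since $J(H)$ contains the factor $\sinh\alpha(H)$, in both cases $J(H)\|\zeta\|\le Ce^{(2\rho-\alpha)(H)}$.

The parts of the level sets lying over unit cubes of $\mathfrak a$ form a semialgebraic family. By the Crofton formula, their areas in the product metric are uniformly bounded. Summing over the cubes and using~\eqref{equation:laplace} with $\lambda=2\rho-\alpha$ completes the proof of Theorem~\ref{theorem:codim-one}. \qed

\section{Proof of the theorem for Grassmannians}
\label{section:grassmann}

Let $d=\dim_\R\F$. Viewing negative planes as graphs, we identify $X_{r,n}$ with the set of $n\times r$ matrices $Y$ over $\F$ of operator norm less than $1$. The product $K=U(n)\times U(r)$ of the unitary groups over $\F$ acts by $Y\mapsto AYB^*$.

An \emph{$r$-frame} is an $n\times r$ matrix with orthonormal columns. Polar coordinates are given by the singular value decomposition $Y=U\tanh(H)V^*$, where $U$ is an $r$-frame, $V\in U(r)$, and $H=(h_1,\dots,h_r)$ is regarded as a diagonal matrix. We normalize the metric by $\dist(0,Y)=|H|$. The chamber is $\{h_1\ge\dots\ge h_r\ge0\}$, and $H^+$ will denote the decreasing rearrangement of $H$.

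The positive roots are $h_i$, $h_i\pm h_j$ ($i<j$), and $2h_i$, with multiplicities $d(n-r)$, $d$, and $d-1$. So the $i$th coordinate of $2\rho$ is $d(n+r-2i+2)-2$. Put
\[
\one=(1,\dots,1),\qquad\lambda=2\rho-d\ell\,\one,\qquad\gamma=|\lambda|,\qquad q=dr\ell .
\]
Then $\lambda$ is the vector $2\rho$ of $X_{r,n-\ell}$, and we have to prove that $w_k(B(R))\asymp R^{\frac{r-1}2}e^{\gamma R}$.

For the upper bound, map a matrix to its first $\ell$ rows. A fiber consists of the negative $r$-planes in a subspace of signature $(n-\ell,r)$, so it is a totally geodesic copy of $X_{r,n-\ell}$. By the nearest point projection, it meets $B(R)$ inside an intrinsic ball of radius $R$.

\subsection{Orthogonal frames}

Two $r$-frames are \emph{orthogonal} if their column spans are. The following construction fills spheres in the complex of mutually orthogonal frames; compare~\cite{vogtmann1982}.

\begin{lemma}
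\label{lemma:frames}
Let $n\ge r(q+1)(q+2)/2$. There is a triangulation of $\Sigma_\nu$, with a bounded number of simplices in each face, and a random assignment of $r$-frames $E_v$ to its vertices, with the following properties. Adjacent vertices get orthogonal frames. The assignments on disjoint faces of $\Sigma_\nu$ are independent. The joint distribution is invariant under $E_v\mapsto AE_vB^*$ for $(A,B)\in K$.
\end{lemma}

\begin{proof}
Give independent uniform frames to the vertices of $\Sigma_\nu$ and proceed by induction on the dimension of the faces. Suppose that the boundary of a face has been treated. Independently of the previous choices, take uniformly random mutually orthogonal subspaces $W_0,\dots,W_q\subset\F^n$, with $\dim W_j=r(j+2)$ for $j<q$ and $\dim W_q=r$.

For every simplex $\tau$ of the boundary add a vertex $b_\tau$. Give it a uniformly random frame in $W_{\dim\tau}$ orthogonal to the frames at the vertices of $\tau$; the dimension of $W_{\dim\tau}$ allows this. The simplices $\tau\cup\{b_{\tau_0},\dots,b_{\tau_s}\}$, with $\tau\subseteq\tau_0\subsetneq\dots\subsetneq\tau_s$, triangulate a collar of the boundary. The inner side of the collar is the barycentric subdivision of the boundary. Cone it off from one more vertex, with a uniformly random frame in $W_q$.
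\end{proof}

For a point $t$ of this triangulation with barycentric coordinates $t_v$, the matrix
\[
E(t)=\Bigl(\sum t_v^2\Bigr)^{-1/2}\sum t_vE_v
\]
is again an $r$-frame.

\subsection{The random map}

Fix a $q$-face $\sigma$ of $\Sigma_\nu$. Choose a uniform $V\in U(r)$ and a random height $H_*$ in the direction $\lambda$, of length $R-3$. These choices are made independently for each $q$-face. Put
\[
h_0=(R-3)/\sqrt r,\qquad H_0=h_0\one .
\]
Let $t_1,\dots,t_r$ be points of one simplex of the triangulation of $\sigma$, and let $H$ have positive coordinates. Define
\[
\Theta(t_1,\dots,t_r;H)=U\tanh(H)V^*,\qquad\text{where the $i$th column of $U$ is }E(t_i)Ve_i,
\]
and $e_1,\dots,e_r$ is the standard basis of $\F^r$. The vectors $E_vVe_i$, for all $i$ and all vertices $v$ of the simplex, are orthonormal. So $U$ is a frame, and we have the following:
\begin{itemize}
\item[(i)] $\Theta(t,\dots,t;H_0)=\tanh(h_0)E(t)$ does not depend on $V$ or $H_*$.
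\item[(ii)] Over one simplex, $\Theta$ takes values in a totally geodesic product of $r$ real hyperbolic spaces, with $(h_i,E(t_i)Ve_i)$ as polar coordinates on the $i$th factor. So $\Theta$ is $1$-Lipschitz in $H$ and $Ce^{h_i}$-Lipschitz in $t_i$.
\item[(iii)] For fixed arguments, $\Theta$ has a $K$-invariant distribution. By Lemma~\ref{lemma:orbit} it falls in a given unit ball with probability at most $Ce^{-2\rho(H^+)}$.
\end{itemize}

We want to apply the splitting $S_r$ so that each factor moves its own column. Since $V$ differs between adjacent faces, a correction near $\partial\sigma$ will be needed. To make the correction cheap we split at a very small scale.

Put $\delta=e^{-h_0/2}$. Refine the triangulation of $\sigma$ into \emph{small} simplices of diameter at most $C\delta$, with at most $C\delta^{-q}$ of them in total and at most $C\delta^{1-q}$ in $\partial\sigma$. The edgewise subdivision does this. Order the vertices and apply $S_r$ to the refined triangulation, obtaining cells $Q=\tau_1\times\dots\times\tau_r$.

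If $\dim Q<q$, put $H_Q=H_0$. If $\dim Q=q$, let $H_Q=(h_1,\dots,h_r)$ be a permutation of $H_*$ ordered oppositely to the numbers $\dim\tau_i$. By Chebyshev's sum inequality, in the second case
\begin{equation}
\label{equation:chebyshev}
\sum_ih_i\dim\tau_i\le\frac qr\sum_ih_i=d\ell\,\langle\one,H_*\rangle .
\end{equation}

With $\pi$ and $\eta$ from Section~\ref{section:splitting}, map $z\in\sigma$ to $\Theta(S_r(\pi(z));\eta(z))$. On $\partial\sigma$ we have $\eta=H_0$. Attach a collar $\partial\sigma\times[0,1]$ to $\sigma$ and map it by
\[
(z,s)\mapsto\Theta\bigl((1-s)S_r(\pi(z))+s(z,\dots,z);H_0\bigr).
\]
This makes sense because $z$ and $\pi(z)$ lie in the same small simplex. By (i), on the outer side of the collar the map is $z\mapsto\tanh(h_0)E(z)$. Identify $\sigma$ with the union of $\sigma$ and the collar. The maps of all $q$-faces then agree on the $(q-1)$-skeleton and define a local random map $\Phi:\Sigma_\nu\to B(R-3)$.

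\subsection{The estimate}

In this subsection the constants in $O(\cdot)$ depend only on $r$. For $C_r$ large, Lemma~\ref{lemma:frames} applies, and $\lambda=\bar\lambda\one+\lambda^\perp$ with $\bar\lambda\ge n/2$, $\lambda^\perp\perp\one$, and $|\lambda^\perp|=O(1)$. Hence $\gamma=\sqrt r\,\bar\lambda+O(1/n)$, and the angle between $\lambda$ and $\one$ is $O(1/n)$.

All heights that we use lie in the convex hull $D$ of $H_0$ and the permutations of $H_*$. For $H\in D$ we therefore have
\[
|h_i-h_0|\le O(1/n)R+o(R),\qquad\sum h_i\ge\sqrt r\bigl(1-O(1/n^2)\bigr)R-o(R).
\]
In particular $\delta e^{h_i}\ge1$. The coordinates of $2\rho$ are decreasing, with average $\bar\lambda+d\ell=O(n)$. So Chebyshev's inequality gives
\begin{equation}
\label{equation:rho}
2\rho(H^+)\ge(\bar\lambda+d\ell)\sum h_i\ge\Bigl(\gamma+\frac q{\sqrt r}-O(1/n)\Bigr)R-o(R)\qquad(H\in D).
\end{equation}

By $(*)$, the set $\Phi(\sigma)$ consists of three parts. For each of them we condition on $H_*$, use (ii) to choose a net of arguments whose image is $1$-dense in the part, and apply (iii) to each point of the net.

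1) The sets $\Theta(Q;H_Q)$ with $\dim Q=q$. There are at most $C\delta^{-q}$ of them. By~\eqref{equation:chebyshev}, each needs a net of at most $C\delta^qe^{d\ell\langle\one,H_*\rangle}$ points. So their union meets a given unit ball $B(x,1)$ with conditional probability at most
\[
Ce^{d\ell\langle\one,H_*\rangle-2\rho(H_*)}=Ce^{-\langle\lambda,H_*\rangle}\le Ce^{-\gamma R}.
\]
It can meet the ball only if $|H_*-H(x)|<1$. By property (c) of random heights, the total probability is at most $CR^{-\frac{r-1}2}e^{-\gamma R}$.

2) The sets $\Theta(Q;D)$ with $\dim Q<q$. With $h_{\max}$ the largest coordinate occurring in $D$, together they need a net of at most
\[
CR^r\delta^{-q}\bigl(\delta e^{h_{\max}}\bigr)^{q-1}=CR^re^{h_0/2+(q-1)h_{\max}}
\]
points.

3) The image of the collar. Over a small simplex $\tau\subset\partial\sigma$, the collar is mapped to $\tau^r$ by a map that is $C$-Lipschitz in the barycentric coordinates of $\tau$ and in $s$. So the whole collar needs a net of at most $C\delta^{1-q}(\delta e^{h_0})^q=Ce^{(q-1/2)h_0}$ points.

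By~\eqref{equation:rho}, the last two parts meet a given unit ball with probability at most
\[
\exp\Bigl(-\Bigl(\gamma+\frac1{2\sqrt r}-O(q/n)\Bigr)R+o(R)\Bigr).
\]
Since $q/n\le4r/C_r$, for large $C_r$ this is smaller than the bound in 1). Lemma~\ref{lemma:crofton} now applies with $\epsilon=CR^{-\frac{r-1}2}e^{-\gamma R}$, which proves Theorem~\ref{theorem:grassmann}. \qed

\section{The projective space and some questions}
\label{section:final}

The following argument adapts the Archimedes projection used for the Euclidean ball in~\cite{ak2017}.

\begin{proof}[Proof of Theorem~\ref{theorem:cpn}]
Put $s=\sin R$, $k=2m$, and $q=2n-k$. Define a map from the unit sphere in $\CC^n\times\CC$ to the ball by
\[
T:\mathbb S^{2n+1}\to B(R),\qquad T(z,w)=\Bigl[sz:\sqrt{1-s^2|z|^2}\Bigr].
\]
The distance $\varrho$ from the center to $T(z,w)$ satisfies $\sin\varrho=s|z|$. In polar coordinates the metric of $\CC P^n$ is at most $d\varrho^2+\sin^2\varrho\;g_{\mathbb S^{2n-1}}$, and its volume element is the Lebesgue measure in the variable $sz$. Since
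\[
d\varrho=\frac{s\,d|z|}{\sqrt{1-s^2|z|^2}},\qquad\frac{s}{\sqrt{1-s^2|z|^2}}\le\frac{s}{\sqrt{1-|z|^2}},
\]
the map $T$ is $s$-Lipschitz. By the theorem of Archimedes, $z$ is uniformly distributed in the unit ball of $\CC^n$. So $T$ takes the normalized volume of the sphere to that of $B(R)$, and $\vol B(R)=v_{2n}s^{2n}$.

The $t$-neighborhood of an equator of codimension $q$ occupies the proportion $(1+o(1))v_qt^qv_k/v_{2n}$ of the sphere, as $t\to0$. Given a continuous $f:B(R)\to\R^q$, apply the Gromov--Memarian theorem to $f\circ T$. We obtain $y$ such that
\[
\vol\nu_{st}(f^{-1}(y))\ge(1+o(1))\,v_q(st)^q\,v_ks^k,
\]
that is, $\lmink_kf^{-1}(y)\ge v_ks^k$.

For the opposite inequality take a complex linear projection onto $\CC^{n-m}$ in the affine chart containing $B(R)$. Its fibers in $B(R)$ are balls of radius at most $R$ in projective subspaces $\CC P^m$.
\end{proof}

\begin{remark}
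We do not know the constant factor in Theorem~\ref{theorem:products}, even for $\CC H^2$ and $k=3$. For $k>n$ a natural candidate for the optimal fiber is the section of the ball model of $\CC H^n$ by $\CC^{k-n}\oplus\R^{2n-k}$. The related problem for centrally symmetric cycles in Berger spheres is studied in~\cite{wheeler2026}.
\end{remark}

\begin{remark}
We do not know the growth rate of the waist in the intermediate dimensions of the quaternionic hyperbolic spaces, the Cayley plane, or $SL_m(\R)/SO(m)$. For a split group of rank $r$ one may ask whether the exponent equals the minimum of $|\rho-w\rho|$ over the elements $w$ of the Weyl group of length $k-r$. Theorems~\ref{theorem:products} and~\ref{theorem:codim-one} confirm this for products of hyperbolic planes and in codimension one. The first open case is $SL_3(\R)/SO(3)$ with $k=3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ahk2019}
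A.~Akopyan, A.~Hubard, and R.~Karasev.
\newblock Lower and upper bounds for the waists of different spaces.
\newblock {\em Topol. Methods Nonlinear Anal.}, 53(2):457--490, 2019.

\bibitem{ak2017}
A.~Akopyan and R.~Karasev.
\newblock A tight estimate for the waist of the ball.
\newblock {\em Bull. Lond. Math. Soc.}, 49(4):690--693, 2017.

\bibitem{ak2020}
A.~Akopyan and R.~Karasev.
\newblock Waist of balls in hyperbolic and spherical spaces.
\newblock {\em Int. Math. Res. Not.}, 2020(3):679--697, 2020.

\bibitem{bs2024}
U.~Bader and R.~Sauer.
\newblock Uniform waist inequalities in codimension two for manifolds with Kazhdan fundamental group.
\newblock 2024. arXiv:2407.19783.

\bibitem{federer1969}
H.~Federer.
\newblock {\em Geometric measure theory}.
\newblock Springer, 1969.

\bibitem{fl2024}
M.~Fraczyk and B.~Lowe.
\newblock Minimal submanifolds and waists of locally symmetric spaces.
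\newblock 2024. arXiv:2412.01510.

\bibitem{grom1996}
M.~Gromov.
\newblock Carnot--Carath\'eodory spaces seen from within.
\newblock In {\em Sub-Riemannian geometry}, Progr. Math. 144, pages 79--323. Birkh\"auser, 1996.

\bibitem{grom2003}
M.~Gromov.
\newblock Isoperimetry of waists and concentration of maps.
\newblock {\em Geom. Funct. Anal.}, 13:178--215, 2003.

\bibitem{grom2010}
M.~Gromov.
\newblock Singularities, expanders and topology of maps. Part 2: from combinatorics to topology via algebraic isoperimetry.
\newblock {\em Geom. Funct. Anal.}, 20(2):416--526, 2010.

\bibitem{gromov2014}
M.~Gromov.
\newblock Number of questions.
\newblock Preprint, 2014.

\bibitem{helgason}
S.~Helgason.
\newblock {\em Differential geometry, Lie groups, and symmetric spaces}.
\newblock Academic Press, 1978.

\bibitem{kar2012}
R.~Karasev.
\newblock A simpler proof of the Boros--F\"uredi--B\'ar\'any--Pach--Gromov theorem.
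\newblock {\em Discrete Comput. Geom.}, 47(3):492--495, 2012.

\bibitem{klartag2017}
B.~Klartag.
\newblock Convex geometry and waist inequalities.
\newblock {\em Geom. Funct. Anal.}, 27(1):130--164, 2017.

\bibitem{lmm2016}
A.~Lubotzky, R.~Meshulam, and S.~Mozes.
\newblock Expansion of building-like complexes.
\newblock {\em Groups Geom. Dyn.}, 10(1):155--175, 2016.

\bibitem{mem2011}
Y.~Memarian.
\newblock On Gromov's waist of the sphere theorem.
\newblock {\em J. Topol. Anal.}, 3(1):7--36, 2011.

\bibitem{vogtmann1982}
K.~Vogtmann.
\newblock A Stiefel complex for the orthogonal group of a field.
\newblock {\em Comment. Math. Helv.}, 57:11--21, 1982.

\bibitem{wy2010}
S.~Wenger and R.~Young.
\newblock Lipschitz extensions into jet space Carnot groups.
\newblock {\em Math. Res. Lett.}, 17(6):1137--1149, 2010.

\bibitem{wheeler2026}
G.~Wheeler.
\newblock Minimal equators and homological systoles in Berger projective spaces.
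\newblock 2026. arXiv:2607.24001.

\end{thebibliography}

\end{document}
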